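\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Vir}{\mathfrak V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fW}{\mathfrak W}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Weight spaces of Virasoro modules]{The weight spaces of simple weight modules over the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

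\begin{abstract}
In a Virasoro module of central charge $c$, the weight space of weight $a$ is a module over a quotient $R(c,a)$ of the centralizer of the Cartan subalgebra. We characterize the weight modules that have a weight space on which this algebra does not act faithfully. The simple ones are the highest weight modules, the lowest weight modules, and the modules with $c=0$ and nonzero annihilator over the centerless Virasoro algebra. For $c\ne0$ we deduce that every proper quotient of $R(c,a)$ is finite dimensional, and we list all its primitive ideals. For $c=0$ every proper quotient has finite Gelfand--Kirillov dimension. We also prove that a simple weight module is a Harish-Chandra module as soon as $d_{-1}d_1$ acts locally finitely on one weight space.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B68, 16P90

\section{Introduction}

All vector spaces are over $\C$. We write $\Z_+$ for the nonnegative integers, $\N$ for the positive integers, and $U(L)$ for the enveloping algebra of a Lie algebra $L$. The Virasoro algebra $\Vir$ has a basis consisting of a central element $z$ and elements $d_n=t^{n+1}\frac d{dt}$, $n\in\Z$, with
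\[
[d_n,d_m]=(m-n)d_{m+n}+\delta_{n,-m}\frac{n^3-n}{12}z .
\]

A weight module with finite dimensional weight spaces is called a Harish-Chandra module. Mathieu \cite{Mt} proved that the simple ones are highest weight modules, lowest weight modules or modules of the intermediate series. Mazorchuk and Zhao \cite{MZ1} showed that one nonzero finite dimensional weight space already forces a simple module into this list. Martin and Piard \cite{MP} and Su \cite{Su} proved decomposition theorems for Harish-Chandra modules that need not be simple.

Work on simple modules with infinite dimensional weight spaces has consisted mostly of constructions. Some of these modules are tensor products of highest weight modules with modules of the intermediate series \cite{Zh,CGZ}. Others were found by Conley and Martin \cite{CM} and by Liu, L\"u and Zhao \cite{LLZ}, and L\"u and Zhao \cite{LZ} brought those two constructions together in their modules $\mathcal L(W,\lambda,a,b)$. Our aim is to prove theorems that apply to every simple weight module.

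To state them we fix $a,c\in\C$ and put
\begin{gather*}
\Vir_\pm=\Span\{d_{\pm i}\mid i\ge1\},\quad \fb=\Span\{d_i\mid i\ge0\},\quad \fs=\Span\{d_{-1},d_0,d_1\},\\
U=U(\Vir)/(z-c),\qquad U_n=\{u\in U\mid [d_0,u]=nu\},\\
R(c,\mu)=U_0/U_0(d_0-\mu)\qquad(\mu\in\C).
\end{gather*}
By a \emph{weight module} we shall mean a $U$-module $M=\bigoplus_{\mu\in a+\Z}M_\mu$ such that $d_0$ acts on $M_\mu$ by $\mu$. Every simple weight $\Vir$-module is of this form for some $a$ and $c$. We abbreviate $M_{a+p}$ to $M[p]$. We call $M_\mu$ \emph{faithful} if $R(c,\mu)$ acts faithfully on it.

It is standard that $V\mapsto V_a$ is a bijection from the simple weight modules with $V_a\ne0$ to the simple $R(c,a)$-modules, up to isomorphism. Thus \cite{Mt,MZ1} determine the primitive ideals of finite codimension in $R(c,a)$. Two questions come next. What are the other ideals of this algebra? And are there further simple modules on which the Casimir element of $\fs$ is locally finite? Such modules would be the Virasoro analogues of Gelfand--Tsetlin modules; see \cite{GHN} for the role that these play for $\mathfrak{sl}_3$. We prove the following.

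\begin{enumerate}[(I)]
\item All weight spaces of a simple weight module $V$ are faithful, unless $V$ is a highest or lowest weight module, or $c=0$ and $V$ has a nonzero annihilator in $U$. A corresponding statement holds for arbitrary weight modules (Theorem \ref{main} and Corollary \ref{simple}).
\item If $c\ne0$, every nonzero ideal of $R(c,a)$ has finite codimension. The primitive ideals are $0$ and those coming from highest and lowest weight modules. If $c=0$, every proper quotient has finite Gelfand--Kirillov dimension (Theorem \ref{ideals}).
\item If $d_{-1}d_1$ is locally finite on one weight space of a simple weight module, then the module is a Harish-Chandra module (Theorem \ref{casimir}).
\end{enumerate}

The closest earlier results concern the ideals of $U$ itself. We use them in the following form, where the PBW degree refers to the usual filtration $U_{(0)}\subset U_{(1)}\subset\cdots$ of $U$ by the length of monomials.

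\begin{theorem}\label{known}
\begin{enumerate}[$($a$).$]
\item {\rm(Iyudu and Sierra \cite[Theorem 1.2]{IS})} The algebras $U$ and $U(\Vir_\pm)$ have infinite Gelfand--Kirillov dimension. Every proper quotient of $U$ has finite Gelfand--Kirillov dimension.
\item {\rm(Pham and Tan \cite[Theorems 1.2 and 1.4]{PT})} Let $c\neq0$. Then $U$ is simple. Moreover, if $u\in U$ has PBW degree $k\ge1$, then some linear combination of the elements $(\ad d_{n_1})\cdots(\ad d_{n_{2k+2}})u$ has PBW degree exactly $k-1$.
\end{enumerate}
\end{theorem}

An identity on one weight space need not come from an ideal of $U$: Verma modules are faithful over $U$ \cite{IS}, although their weight spaces are finite dimensional. The main step towards (I) and (II) is to show that modules of highest and lowest weight type are the only obstruction.

Sect.2 collects facts about vectors killed by almost all positive, or almost all negative, $d_k$. In Sect.3 we develop a counting argument which turns an identity on one weight space into a statement about the whole module. We prove (I) and (II) in Sect.4, and (III) in Sect.5. In Sect.6 we compare the results with the known modules and show that (III) is sharp.

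\section{The submodules $M^+$ and $M^-$}

This section contains facts that are essentially known; see \cite{Mt,MZ1,MZ2}. We give proofs because we need them for modules that are not simple. For a weight module $M$ let
\[
M^\pm=\{w\in M\mid d_{\pm k}w=0\text{ for all large }k\}.
\]
These are submodules. The automorphism $d_n\mapsto-d_{-n}$, $z\mapsto -z$ interchanges their roles, and we use this symmetry without further comment.

\begin{lemma}\label{two}
\begin{enumerate}[$($a$).$]
\item If $d_mw=d_{m+1}w=0$ for some $m\in\N$, then $w\in M^+$. If $d_{-m}w=d_{-m-1}w=0$ for some $m\in\N$, then $w\in M^-$.
\item $\Vir$ acts trivially on $M^+\cap M^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subalgebra generated by $d_m$ and $d_{m+1}$ contains $d_k$ for all $k$ in $2m+1+\Z_+m+\Z_+(m+1)$, and this set contains all large integers. Part (b) holds because, for every $K$, the $d_k$ with $|k|\ge K$ generate $\Vir$.
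\end{proof}

\begin{lemma}\label{free}
Let $r\in\N$, and let $N$ be a $\fb$-submodule of $M$ such that $d_kN=0$ for $k>r$ and $d_r$ is injective on $N$. Then the natural map $U(\Vir_-)\otimes N\to M$ is injective.
\end{lemma}

\begin{proof}
The kernel is a submodule of the induced module $U(\Vir_-)\otimes N$. Say that $y\otimes w$ has depth $n$ if $y$ has weight $-n$. Let $i\in\N$, and move $d_{r+i}$ to the right through a monomial $y$ of weight $-n$. Consider a resulting term in which $d_{r+i}$ has been bracketed with factors of total weight $-j$. It kills $N$ if $j<i$, and it has depth less than $n-i$ if $j>i$. Hence
\[
d_{r+i}(y\otimes w)=\delta_i(y)\otimes d_rw+(\text{terms of depth less than }n-i),
\]
where $\delta_i(y)$ has weight $i-n$. On leading terms for the PBW filtration, $\delta_i$ is $-(r+2i)$ times the partial derivative with respect to $d_{-i}$.

Suppose that the kernel is nonzero. Take a nonzero element of it whose greatest depth $n$ is as small as possible. Then $n\ge1$. Write its component of depth $n$ as $\sum y_\alpha\otimes w_\alpha$, with linearly independent $w_\alpha$ and $y_1\ne0$. Choose $i$ with $\delta_i(y_1)\ne0$. The vectors $d_rw_\alpha$ are linearly independent, so applying $d_{r+i}$ gives a nonzero element of the kernel of smaller depth. This is a contradiction.
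\end{proof}

\begin{corollary}\label{hw}
A simple weight module $V$ with $V^+\ne0$ is a highest weight module. One with $V^-\neq0$ is a lowest weight module.
\end{corollary}

\begin{proof}
Let $r\ge0$ be minimal such that $N=\{w\mid d_kw=0\text{ for }k>r\}$ is nonzero, and take a nonzero weight vector $w\in N$. Suppose $r\ge1$. Then $d_r$ is injective on $N$. The nonzero $\fb$-submodule $N'=U(\fb)d_rw$ does not contain $w$, by weights. By Lemma \ref{free}, neither does the submodule $U(\Vir_-)N'$. This is impossible, so $r=0$.
\end{proof}

\section{From one weight space to the whole module}

In this section we show that ideals of $U_0$ generate large right ideals of $U$. We then obtain our main tool, Proposition \ref{key}.

\subsection{A filtration of $U$}
Let $F_n$ be the span of the products $d_{k_1}\cdots d_{k_s}$ with $\sum_i(|k_i|+1)\le n$. By the PBW theorem the associated graded algebra is the polynomial ring
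\[
S=\C[x_k\mid k\in\Z],\qquad \deg x_k=|k|+1 .
\]
The image in $S$ of a nonzero element of $U$ is called its \emph{symbol}. We have
\begin{equation}\label{H}
H(q):=\sum_{n\ge0}(\dim F_n)q^n=\prod_{e\ge1}(1-q^e)^{-2}\qquad(0<q<1).
\end{equation}
Since $[F_m,F_n]\subset F_{m+n-1}$, the commutator induces a Poisson bracket on $S$. It is given by
\begin{equation}\label{poisson}
\{x_k,x_l\}=\begin{cases}(l-k)x_{k+l}&\text{if }kl\ge0,\\0&\text{if }kl<0.\end{cases}
\end{equation}

\begin{lemma}\label{symbol}
Let $u\in U$ be homogeneous and not in $U(d_0-\mu)$.
\begin{enumerate}[$($a$).$]
\item Modulo $U(d_0-\mu)$, the element $u$ is congruent to a nonzero element of the same weight whose symbol does not involve $x_0$.
\item If $k\ne0$, then $d_ku\notin U(d_0-\mu)$ and $ud_k\notin U(d_0-\mu+k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use a PBW basis with $d_0$ in the last place and replace $d_0$ by $\mu$. For (b), note that $(d_0-\mu)d_k=d_k(d_0-\mu+k)$. So we may replace $u$ by the element in (a). The symbols of $d_ku$ and $ud_k$ are then not divisible by $x_0$, whereas the symbol of a nonzero element of any $U(d_0-\nu)$ is.
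\end{proof}

The algebra $\gr R(c,\mu)$ is the weight zero part of $S/x_0S$. Hence $R(c,\mu)$ is a domain in which only scalars have left inverses. Its Gelfand--Kirillov dimension is infinite, because the elements $x_{-k}x_k$, $k\in\N$, are algebraically independent.

\subsection{Ideals of $U_0$}
Call a right ideal $\fr$ of $U$ \emph{large} if, for some $\mu$, it contains a two-sided ideal $J$ of $U_0$ with $J\supsetneq U_0(d_0-\mu)$. The use of brackets with elements of high weight in the next proof goes back to work on ideals of $U$; see \cite{IS}.

\begin{lemma}\label{height}
Let $\fr$ be a large right ideal and $r\in\N$. Then there is a constant $C$ such that
\[
\sum_{n\ge0}\dim\bigl(F_n/(F_n\cap\fr)\bigr)q^n\le C(1-q)^rH(q)\qquad(0<q<1).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak j$ be the set of symbols of elements of $J$ that do not involve $x_0$. It is nonempty by Lemma \ref{symbol}(a). For $N\in\N$ put $D_N=\{x_Nx_{-N},\cdot\}$. If $f\in\mathfrak j$, then (\ref{poisson}) gives
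\begin{equation}\label{DN}
D_Nf=\sum_{l>0}(l-N)x_{-N}x_{N+l}\,\partial_lf+\sum_{l<0}(l+N)x_Nx_{-N+l}\,\partial_lf,
\end{equation}
where $\partial_l=\partial/\partial x_l$. As $[d_Nd_{-N},J]\subset J$, we have $D_Nf\in\mathfrak j\cup\{0\}$.

Let $P$ be a prime ideal of $S$ generated by polynomials in finitely many variables. We claim that $\mathfrak j\not\subset P$. Some partial derivative of a nonzero polynomial is a nonzero constant. We may therefore choose $f\in\mathfrak j$ and a multi-index $\alpha$ with $\partial^\alpha f\notin P$ and with $|\alpha|$ minimal.

Suppose that $|\alpha|>0$, and write $\partial^\alpha=\partial^\beta\partial_k$. Choose $N$ so that $f$ and the generators of $P$ involve only variables $x_l$ with $|l|<N$. Then $S/P$ is a polynomial ring in the variables $x_l$, $|l|\ge N$, over the subring generated by the other variables. The quadratic monomials displayed in (\ref{DN}) are distinct monomials in the former variables. In $\partial^\beta D_Nf$, one of them has as its coefficient a nonzero multiple of $\partial^\beta\partial_kf$. So $\partial^\beta D_Nf\notin P$, contrary to minimality. Hence $\alpha=0$, which proves the claim.

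Now $\mathfrak a=\gr\fr$ is a homogeneous ideal of $S$ containing $\mathfrak j$, and we may assume $\mathfrak a\ne S$. Suppose that $f_1,\dots,f_i\in\mathfrak a$ is a homogeneous regular sequence. It lies in a subring $S'$ generated by finitely many variables. Since $S$ is a polynomial ring over $S'$, the zero divisors on $S/(f_1,\dots,f_i)$ form the union of the primes $P'S$, where $P'$ runs over the finitely many associated primes of $S'/(f_1,\dots,f_i)$. By the claim and homogeneous prime avoidance, the sequence can be extended inside $\mathfrak a$.

Thus $\mathfrak a$ contains a homogeneous regular sequence of length $r$, say of degrees $e_1,\dots,e_r$. The series in the lemma is at most $H(q)\prod_i(1-q^{e_i})$, and $1-q^e\le e(1-q)$.
\end{proof}

\subsection{The counting argument}
As in \cite[Sect.3.3]{LZ}, we exploit the polynomial dependence of commutators on the index of $d_m$.

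\begin{lemma}\label{poly}
For each $n$ there are linear maps $\phi_{i,j},\psi_j:F_n\to F_n$, where $0\le i\le n$ and $|j|\le n$, such that
\[
d_my=\sum_{i,j}m^i\phi_{i,j}(y)\,d_{m+j}+\psi_m(y)\qquad(y\in F_n,\ m\in\Z).
\]
Here $\psi_m=0$ if $|m|>n$.
\end{lemma}

\begin{proof}
It suffices to find such an expression for each monomial in a basis of $F_n$. The case $y=1$ is clear. If $y=d_ky'$ with $y'\in F_{n-|k|-1}$, then
\[
d_my=d_k(d_my')+(k-m)d_{m+k}y'+\delta_{m,-k}\frac{m^3-m}{12}c\,y',
\]
and we use induction on the length of $y$.
\end{proof}

\begin{proposition}\label{key}
Let $\fr_1,\dots,\fr_s$ be large right ideals of $U$. Then there is a nonzero $x\in U$ such that $d_mx\in\fr_1\cap\dots\cap\fr_s$ for all $m\in\Z$.
\end{proposition}

\begin{proof}
Let $\fr=\bigcap_i\fr_i$ and $c_n=\dim F_n/(F_n\cap\fr)$. By Lemma \ref{height}, $\sum c_nq^n\le C(1-q)^5H(q)$. Here and below, $C$ denotes various constants.

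If all $(2n+1)(n+2)$ maps of Lemma \ref{poly} send $x\in F_n$ into $\fr$, then $d_mx\in\fr$ for all $m$. So if the proposition fails, then
\[
\dim F_n\le 3(n+1)^2c_n\qquad\text{for all }n .
\]
Let $0<\tau\le\frac12$ and $\sigma=\tau-\tau^2$. Since $(n+1)^2e^{-n\tau}\le C\tau^{-4}e^{-n\sigma}$, we obtain
\[
H(e^{-\tau})\le C\tau^{-4}\sum_nc_ne^{-n\sigma}\le C\tau H(e^{-\sigma}).
\]
On the other hand, (\ref{H}) gives
\[
-\frac d{d\tau}\log H(e^{-\tau})=2\sum_{k\ge1}\frac k{e^{k\tau}-1}\le\frac2{\tau^2}\int_0^\infty\frac{v\,dv}{e^v-1}.
\]
Integrating over $[\sigma,\tau]$, which has length $\tau^2$, we get $H(e^{-\sigma})\le CH(e^{-\tau})$. Hence $1\le C\tau$ for all small $\tau$, which is absurd.
\end{proof}

\section{Faithfulness of weight spaces}

We can now describe the weight modules with a weight space that is not faithful, and then the ideals of $R(c,a)$. The first theorem makes no finiteness assumption on $M$.

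\begin{theorem}\label{main}
For a weight module $M$ the following are equivalent.
\begin{enumerate}[$($a$).$]
\item $M_\mu$ is not faithful for some $\mu\in a+\Z$.
\item $M_\mu$ is not faithful for any $\mu\in a+\Z$.
\item The weights of $M^+$ are bounded above, those of $M^-$ are bounded below, and $M/(M^++M^-)$ has a nonzero annihilator in $U$.
\end{enumerate}
If these conditions hold and $c\ne0$, then $M=M^+\oplus M^-$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). We may assume $\mu=a$. Let $u\in U_0\setminus U(d_0-a)$ kill $M[0]$. For $j\neq 0$, the element $d_jud_{-j}$ kills $M[j]$, and it is not in $U(d_0-a-j)$ by Lemma \ref{symbol}(b). Let $\fr_j$ be the set of $y\in U$ such that every vector of $yM$ has zero component in $M[j]$. This is a graded right ideal containing the annihilator of $M[j]$ in $U_0$, so it is large.

By Proposition \ref{key}, there is $x\ne0$ with $d_mx\in\fr_j$ for all $m\in\Z$ and $0\le j\le3$. We may take $x$ homogeneous. Then every $w\in(xM)[p]$ satisfies
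\[
d_{-p}w=d_{1-p}w=d_{2-p}w=d_{3-p}w=0 .
\]
By Lemma \ref{two}(a),
\begin{equation}\label{split}
(xM)[p]\subset M^+\ \text{ if }p\le1,\qquad (xM)[p]\subset M^-\ \text{ if }p\ge2 .
\end{equation}
In particular $x$ kills $M/(M^++M^-)$.

By symmetry it remains to bound the weights of $M^+$. For large $p$, (\ref{split}) shows that $x(M^+[p])$ lies in $M^+\cap M^-$ and has nonzero weight. So it is zero by Lemma \ref{two}(b). Therefore each element of the ideal $UxU$ kills $M^+[p]$ for all large $p$. By Theorem \ref{known}(a), this graded ideal contains a nonzero $y\in U(\Vir_-)$, say of weight $-n$.

For fixed $c$, the Kac determinant at level $n$ is a nonzero polynomial in the highest weight \cite[Lecture 8]{KR}. We can thus choose $p_0$ such that, for every $p\ge p_0$,
\begin{enumerate}[(i)]
\item $y$ kills $M^+[p]$;
\item no proper submodule of the Verma module of highest weight $a+p$ has a nonzero vector at level $n$.
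\end{enumerate}

Suppose that the $\fb$-module $M'=\bigoplus_{p\ge p_0}M^+[p]$ is nonzero. Let $r\ge0$ be minimal such that $N=\{w\in M'\mid d_kw=0\text{ for }k>r\}$ is nonzero, and take a nonzero weight vector $w\in N$. If $r=0$, then $yw\ne0$ by (ii). If $r\ge1$, then $d_r$ is injective on $N$, and $yw\ne0$ by Lemma \ref{free}. Both cases contradict (i), so $M'=0$.

(c)$\Rightarrow$(b). Fix $\mu$, and take a homogeneous $x\ne0$ with $xM\subset M^++M^-$. By the PBW theorem, $x$ lies in $U(d_0-\nu)$ for only finitely many $\nu$. Choose $m\ne0$ with $x\notin U(d_0-\mu-m)$. For large $k$ we have $d_kxd_mM_\mu\subset M^-$, so $d_{-l}d_kxd_m$ kills $M_\mu$ for large $l$. Multiplying on the left by a suitable $d_j$, $j>0$, gives an element of $U_0$ that kills $M_\mu$. It is not in $U(d_0-\mu)$, by Lemma \ref{symbol}(b).

The implication (b)$\Rightarrow$(a) is trivial. The last assertion follows from the simplicity of $U$ and Lemma \ref{two}(b).
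\end{proof}

\begin{corollary}\label{simple}
Let $V$ be a simple weight module which is neither a highest nor a lowest weight module. Then exactly one of the following holds.
\begin{enumerate}[$($a$).$]
\item Every $V_\mu$, $\mu\in a+\Z$, is faithful.
\item $c=0$ and $V$ has a nonzero annihilator in $U$.
\end{enumerate}
In the second case no weight space is faithful, and $V$ has finite Gelfand--Kirillov dimension.
\end{corollary}

\begin{proof}
By Corollary \ref{hw} we have $V^+=V^-=0$. Apply Theorems \ref{main} and \ref{known}.
\end{proof}

By a theorem of Petukhov \cite[Theorem 1.1]{Pe}, in case (b) there is an $n$ such that $V$ is killed by all the alternating sums $\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,d_{k_{\pi(1)}}\cdots d_{k_{\pi(n)}}$. So an arbitrary identity on one weight space forces a standard identity on all of $V$.

\begin{theorem}\label{ideals}
Let $R=R(c,a)$.
\begin{enumerate}[$($a$).$]
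\item If $c\ne0$, then every nonzero ideal of $R$ has finite codimension.
\item If $c\ne0$, then the primitive ideals of $R$ are, without repetition, the zero ideal and the annihilators of the spaces $V_a$, where $V$ runs over the simple highest and lowest weight modules with $V_a\ne0$.
\item If $c=0$, then every proper quotient of $R$ has finite Gelfand--Kirillov dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J\subset U_0$ be the preimage of a nonzero ideal of $R$. Then $M=U/UJ$ is a weight module, and $M[0]=U_0/J$ has annihilator $J$. So Theorem \ref{main} applies.

Let $K$ be the annihilator in $U_0$ of $M^+[0]+M^-[0]$. The algebra $R$ is spanned by products $y_-y_+$ of PBW monomials $y_\pm\in U(\Vir_\pm)$ of opposite weights. Since the weights of $M^+$ are bounded above, all but finitely many of these products kill $M^+[0]$. The symmetric statement holds for $M^-[0]$. Hence $K$ has finite codimension in $U_0$.

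(a). Here $M=M^+\oplus M^-$, so $J=K$.

(b). By (a), the nonzero primitive ideals correspond bijectively to the finite dimensional simple $R$-modules. These are not faithful, so by Corollary \ref{simple} they are exactly the spaces $V_a$ in the statement. There are countably many of them. Take $u\in R\setminus\C$, and $s\in\C$ that is not an eigenvalue of $u$ on any of them. The module $R/R(u-s)$ is nonzero. Any simple quotient of it has $s$ as an eigenvalue of $u$, so it is infinite dimensional. It is therefore faithful, by (a).

(c). Let $I\ne0$ be the annihilator of $M/(M^++M^-)$ in $U$. Then $K(I\cap U_0)\subset J$. Let $E\ni1$ be a finite dimensional subspace of $U_0$. Choose $n_0$ with $E^{n_0+1}\subset E^{n_0}+K$, and put $K'=K\cap E^{n_0+1}$. By induction, $E^n\subset E^{n_0}+K'E^n$ for all $n$. Hence
\[
\dim\frac{E^n+J}{J}\le\dim E^{n_0}+\dim K'\cdot\dim\frac{E^n+I}{I}.
\]
So the Gelfand--Kirillov dimension of $U_0/J$ is bounded by that of $U/I$, and Theorem \ref{known}(a) applies.
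\end{proof}

\section{Simple weight modules with a locally finite Casimir operator}

Let $\Omega=d_0^2+d_0-d_{-1}d_1$ be the Casimir element of $\fs$. A locally finite operator need not satisfy a polynomial equation, so Sect.4 does not apply to a module on which $\Omega$ is locally finite. We use a different counting argument.

In Lemmas \ref{small}--\ref{cover}, $V$ is a simple weight module on which $\Omega$ is locally finite, and $V^+=V^-=0$.

\subsection{Small submodules}
Call an $\fs$-submodule $X\subset V$ \emph{small} if it is finitely generated. Then
\[
X=\C[d_1]F+\C[d_{-1}]F
\]
for a finite dimensional space $F$ stable under $d_0$ and $\Omega$. So the weight multiplicities of $X$ are bounded, and $\Omega$ has finitely many eigenvalues on $X$. It follows that $d_{-1}:X[p]\to X[p-1]$ is bijective for all but finitely many $p$.

Conversely, an $\fs$-submodule with bounded weight multiplicities is small. Indeed, each simple subquotient has among its weights either $a+p$ for all $p\gg0$, or $a+p$ for all $p\ll0$, or one of $0,\frac12$. So the submodule has finite length.

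\begin{lemma}\label{small}
If $X$ is small, then so is $U_{(k)}X$ for every $k$.
\end{lemma}

\begin{proof}
Let $\fW=\Span\{d_n\mid n\ge-1\}$ and $\fW'=\Span\{d_n\mid n\le1\}$. For an $\fs$-submodule $Y$ consider the $\fs$-submodules
\begin{align*}
P(Y)&=Y+\fW Y=Y+\C[d_1]d_2Y,\\
Q(Y)&=Y+\fW'Y=Y+\C[d_{-1}]d_{-2}Y .
\end{align*}
Since $U_{(1)}X=P(X)+Q(X)$, it suffices by symmetry to show that $P(X)$ is small.

Put $X_{\ge0}=\bigoplus_{p\ge0}X[p]$, and define $X_{\le0}$ likewise. We have $X_{\le0}\subset\C[d_{-1}]F'$ for a finite dimensional $F'\subset X$. As $[d_2,d_{-1}]\in\fs$, this gives $d_2X_{\le0}\subset X+\C[d_{-1}]d_2F'$. There is a similar inclusion for $d_{-2}X_{\ge0}$. So some small $Y$ contains $X$, $d_2X_{\le0}$ and $d_{-2}X_{\ge0}$. Then
\begin{equation}\label{P}
P(X)\subset Y+\fW X_{\ge0}.
\end{equation}
Thus the spaces $P(X)[p]$ are finite dimensional, and their dimensions are bounded for $p\le1$.

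Applying this and its mirror image to $Y$, we see that $Z=P(Y)+Q(Y)$ has finite dimensional weight spaces. By (\ref{P}),
\[
d_{-2}P(X)\subset d_{-2}Y+\fW d_{-2}X_{\ge0}+[d_{-2},\fW]X\subset Z .
\]
Since $Z$ is an $\fs$-module containing $P(X)$, we get $Q(P(X))\subset Z$. For $p\ge2$ we therefore have a map
\[
P(X)[p]\to Z[0]\oplus Z[1],\qquad w\mapsto(d_{-p}w,d_{1-p}w).
\]
It is injective by Lemma \ref{two}(a), because $V^-=0$. Hence $P(X)$ has bounded weight multiplicities.
\end{proof}

Let $L_k=\C[t_1^{\pm1},\dots,t_k^{\pm1}]$, let $\Lambda_k$ be its subring of symmetric elements, and put $\Delta_k=\prod_{i<j}(t_j-t_i)$. Define a linear map
\[
\Psi_k:L_k\to U,\qquad t_1^{n_1+1}\cdots t_k^{n_k+1}\mapsto d_{n_1}\cdots d_{n_k}.
\]
If $0\ne g\in\Lambda_k$, then $\Psi_k(g)$ has PBW degree $k$.

\begin{lemma}\label{cubic}
For every small $Y$ there is a nonzero $g\in\Lambda_3$ with $\Psi_3(g)Y=0$. Moreover $c=0$.
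\end{lemma}

\begin{proof}
The module $Y'=U_{(3)}Y$ is small. Let $\theta:Y\to Y'$ be a linear map of weight $m$ that commutes with $d_{-1}$. Its restrictions to $Y[p]$ and $Y[p-1]$ determine each other, unless $d_{-1}$ fails to be bijective from $Y[p]$ or from $Y'[p+m]$. The number of such $p$ is bounded independently of $m$. So these maps $\theta$ form a space of dimension at most $D$, with $D$ independent of $m$.

Let $g\in\C[t_1,t_2,t_3]$ be symmetric and homogeneous of degree $l$. Then $\Psi_3(g)$ gives a map $Y\to Y'$ of weight $l-3$ that is killed by $(\ad d_{-1})^{l+1}$. Such maps form a space of dimension at most $(l+1)D$. The polynomials $g$ form a space of dimension at least $l^2/12$. Taking $l$ large proves the first assertion.

Now let $X\ne0$ be small, and take $Y=U_{(18)}X$. All iterated commutators of $\Psi_3(g)$ with $18$ elements $d_n$ kill $X$. If $c\ne0$, then Theorem \ref{known}(b), applied with $k=3,2,1$, shows that a linear combination of them is a nonzero scalar. Hence $c=0$.
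\end{proof}

\subsection{Locality}
From now on $c=0$, so $V$ is a module over $\bar\Vir=\Vir/\C z$. Identify $\bar\Vir^{\otimes k}$ with $L_k$. The vector field $\xi(t)\frac d{dt}$ acts on it by
\[
\sum_i\Bigl(\xi(t_i)\frac\partial{\partial t_i}-\xi'(t_i)\Bigr),
\]
and $\Psi_k$ intertwines this action with the adjoint action on $U$.

Interchanging $t_i$ and $t_{i+1}$ in $G\in L_k$ changes $\Psi_k(G)$ by a term that depends only on the first derivatives of $G$ along $t_i=t_{i+1}$. Hence, as noted in \cite[Lemma 2.1]{Pe},
\begin{equation}\label{swap}
\Psi_k(G)\text{ is unchanged by }t_i\leftrightarrow t_{i+1}\text{ if }(t_i-t_{i+1})^2\text{ divides }G.
\end{equation}

Consider the ideal $\mathcal K_k=\{G\in L_k\mid\Psi_k(GL_k)V=0\}$. We say that $V$ is \emph{$k$-local} if $\mathcal K_k$ contains a power of $\Delta_k$. Since $V$ is nontrivial, it is not $1$-local.

\begin{lemma}\label{local}
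\begin{enumerate}[$($a$).$]
\item If $\Psi_k(\Delta_k^{2q}\Lambda_k)$ kills a nonzero vector for some $q\in\N$, then $V$ is $k$-local.
\item Let $k\in\{2,3\}$. If $\Psi_k(g\Lambda_k)X=0$ for a nonzero $g\in\Lambda_k$ and a nonzero $\fs$-submodule $X$, then $V$ is $k$-local.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The space $\Delta_k^{2q}\Lambda_k$ is stable under $\bar\Vir$. So the vectors killed by its image form a submodule, which must be $V$. By (\ref{swap}), $\Psi_k(\Delta_k^{2q}L_k)=\Psi_k(\Delta_k^{2q}\Lambda_k)$.

(b). The nonzero ideal $I=\{f\in\Lambda_k\mid\Psi_k(f\Lambda_k)X=0\}$ is stable under the derivations $\sum_it_i^m\partial/\partial t_i$ for $m=0,1,2$. Since $k\le3$, these span all the $\partial/\partial t_i$ over $L_k[\Delta_k^{-1}]$. So $IL_k[\Delta_k^{-1}]$ is a nonzero ideal stable under all partial derivatives, and it contains $1$. Thus $\Delta_k^{2q}\in IL_k$ for some $q\in\N$. Averaging over permutations gives $\Delta_k^{2q}\in I$. Now apply (a).
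\end{proof}

The elements $\Psi_6(F)$ in the next proof are due to Feigin, Kanel-Belov and Khoroshkin \cite{FKK}; see also \cite[Lemma 5.2]{Pe}.

\begin{lemma}\label{three}
The module $V$ is $3$-local.
\end{lemma}

\begin{proof}
Divide $\{1,\dots,6\}$ into the pairs $\{1,2\},\{3,4\},\{5,6\}$. For $f\in\Lambda_3$ put
\[
F(y_1,\dots,y_6)=f(y_1,y_3,y_5)\prod_{i<j\text{ paired}}(y_i-y_j)^2\prod_{i<j\text{ not paired}}(y_i-y_j)^8 .
\]
The action of $\Psi_6(F)$ on $\bar\Vir^{\otimes3}$ is a sum over the maps $\iota:\{1,\dots,6\}\to\{1,2,3\}$, where the $j$-th vector field acts on the tensor factor $\iota(j)$. The term of $\iota$ involves derivatives of $F$ of order at most $6$, evaluated at $y_j=t_{\iota(j)}$. It therefore vanishes unless the fibres of $\iota$ are the three pairs. There are six such $\iota$.

On a single factor, $\Psi_2(G)$ acts by
\[
\eta\mapsto\bigl(G\eta''-G_{y_1}\eta'+(G_{y_1y_2}-G_{y_2y_2})\eta\bigr)\big|_{y_1=y_2=t}.
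\]
If $G=(y_1-y_2)^2G_0$, this is multiplication by $-4G_0(t,t)$. Hence $\Psi_6(F)$ acts on $\bar\Vir^{\otimes 3}$ as multiplication by $6(-4)^3\Delta_3^{32}f$.

Let $X\ne0$ be small. By Lemma \ref{cubic}, choose $0\ne g\in\Lambda_3$ such that $\Psi_3(g)$ kills $U_{(6)}X$. The adjoint action of $\Psi_6(F)$ takes $\Psi_3(g)$ to an element that kills $X$. Thus $\Psi_3(\Delta_3^{32}g\Lambda_3)X=0$, and Lemma \ref{local}(b) applies.
\end{proof}

For $g\in\Lambda_k$ and $v\in V$ define $\varphi_{g,v}\in\Hom(\Lambda_k,V)$ by
\[
\varphi_{g,v}(f)=\Psi_k(fg)v .
\]
Given $\delta=\Delta_k^{2q}$ and an $\fs$-submodule $X\subset V$, let $\widehat X$ be the span of the $\varphi_{g,v}$ with $g\in\delta\Lambda_k$ and $v\in X$. It is a graded $\Lambda_k$-module, with $f\varphi_{g,v}=\varphi_{fg,v}$. Its component $\widehat X[p]$ consists of the maps that send each homogeneous $f$ into $V[p+\deg f]$. For $k=1$, $\widehat V$ is the cover introduced by Billig and Futorny \cite{BF}.

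\begin{lemma}\label{cover}
Let $k\in\{1,2\}$. Suppose that $V$ is $(k+1)$-local but not $k$-local. Then $q$ can be chosen so that $\dim\widehat X[p]<\infty$ for all small $X$ and all $p$.
\end{lemma}

\begin{proof}
Write the variables of $L_{2k}$ as $\mathbf t=(t_1,\dots,t_k)$ and $\mathbf t'=(t_{k+1},\dots,t_{2k})$. Consider a common zero of $\mathcal K_{2k}$ at which $\Delta_k(\mathbf t)\Delta_k(\mathbf t')\ne0$. We claim that $\mathbf t'$ is a permutation of $\mathbf t$. This is clear for $k=1$. For $k=2$ and large $n$, the ideal $\mathcal K_4$ contains $\Delta_3(t_1,t_2,t_3)^n$. By (\ref{swap}) it also contains $(t_3-t_4)^2\Delta_3(t_1,t_2,t_4)^n$. The claim follows.

Let $f_1,\dots,f_s$ be homogeneous generators of the algebra $\Lambda_k$. By the Nullstellensatz there is $q\in\N$ such that
\[
\delta(\mathbf t)\delta(\mathbf t')\bigl(f_i(\mathbf t)-f_i(\mathbf t')\bigr)^{2q}\in\mathcal K_{2k}\qquad(1\le i\le s).
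\]
Hence, for all $\varphi\in\widehat V$ and $f,\eta\in\Lambda_k$,
\[
\sum_{j=0}^{2q}(-1)^j\binom{2q}j\Psi_k(\delta\eta f_i^{2q-j})\,\varphi(f_i^jf)=0 .
\]
If $\varphi(f_i^jf)=0$ for $0\le j<2q$, then $\varphi(f_i^{2q}f)$ is killed by $\Psi_k(\delta\Lambda_k)$. So it is zero by Lemma \ref{local}(a).

By induction, $\varphi$ is determined by its values on the finitely many monomials in $f_1,\dots,f_s$ with all exponents less than $2q$. For $\varphi\in\widehat X[p]$, these values lie in fixed weight spaces of the small module $U_{(k)}X$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{casimir}
Let $V$ be a simple weight module. If $d_{-1}d_1$ acts locally finitely on $V_\mu$ for some $\mu\in a+\Z$, then $V$ is a Harish-Chandra module.
\end{theorem}

\begin{proof}
The operator $\Omega$ is locally finite on $V_\mu$. The maps $d_{\mp1}:V_{\nu\pm1}\to V_\nu$ commute with $\Omega$, and $\Omega$ is a scalar on their kernels. By induction, $\Omega$ is locally finite on $V$. By Corollary \ref{hw} we may assume $V^+=V^-=0$. Then $c=0$ and $V$ is $3$-local.

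{\bf Step 1.} \emph{$V$ is $2$-local.}

Suppose not, and apply Lemma \ref{cover} with $k=2$ to a small $X\ne0$. The element $\rho=t_1/t_2+t_2/t_1$ preserves each $\widehat X[p]$. So $\chi(\rho)$ kills $\widehat X[0]+\widehat X[1]$ for some nonzero polynomial $\chi$. Since $t_1t_2$ is invertible of degree $2$, $\chi(\rho)$ kills $\widehat X$. This means that $\Psi_2(\chi(\rho)\delta\Lambda_2)X=0$. By Lemma \ref{local}(b), $V$ is $2$-local after all.

{\bf Step 2.} \emph{The structure of $\widehat V$ for $k=1$.}

Identify $\bar\Vir$ with $\C[t^{\pm1}]$. It acts on $\widehat V$ by $(\xi\varphi)(f)=\xi\,\varphi(f)-\varphi(\xi(f))$. We have
\[
\xi\varphi_{\eta,v}=\varphi_{[\xi,\eta],v}+\varphi_{\eta,\xi v},\qquad \xi(f\varphi)=\xi(f)\varphi+f\,\xi\varphi .
\]
The map $\pi:\widehat V\to V$, $\varphi\mapsto\varphi(1)$, is a surjective homomorphism.

The subalgebra $\fp=(t-1)\bar\Vir$ acts on $B=\widehat V/(t-1)\widehat V$, and each $\widehat V[p]$ maps bijectively onto $B$. Thus $\widehat V=B\otimes\C[t^{\pm1}]$, with
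\begin{equation}\label{loop}
d_m(\beta\otimes t^p)=\bigl((d_m-d_0)\beta+(a+p)\beta\bigr)\otimes t^{p+m}.
\end{equation}

Choose $n\ge2$ with $(t_2-t_1)^n\in\mathcal K_2$, and let $\xi\in(t-1)^n\bar\Vir$. Then $[\xi,\eta]$ is divisible by $t-1$, so $\varphi_{[\xi,\eta],v}\in(t-1)\widehat V$. Also $\varphi_{\eta,\xi v}\in(t-1)\widehat V$, because $(t_2-1)^n-(t_2-t_1)^n$ is divisible by $t_1-1$. Hence $\xi B=0$. So $\fp$ acts on $B$ through a quotient spanned by the elements $e_j=(t-1)^{j+1}\frac d{dt}$, $0\le j\le n-2$, and $[e_0,e_j]=je_j$.

If $X$ is small, then $\widehat X=B_X\otimes\C[t^{\pm1}]$, and $B_X$ is finite dimensional by Lemma \ref{cover}. It is stable under $e_0=d_0-d_{-1}$ and $e_1=d_1-2d_0+d_{-1}$. Since $B$ is the union of the $B_X$, the algebra $\C e_0+\C e_1$ acts locally finitely on $B$.

Each composition factor for this action is one dimensional, with $e_1=0$ and $e_0=\gamma$ for some $\gamma\in\C$. On the corresponding $\fs$-subquotient of $\widehat V$, formula (\ref{loop}) reads
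\[
d_{\pm1}(\beta\otimes t^p)=(a+p\pm\gamma)\beta\otimes t^{p\pm1}.
\]
So $\Omega$ acts there by $\gamma^2-\gamma$.

{\bf Step 3.} \emph{Conclusion.}

Choose a small $X$ with $\pi(\widehat X)\ne0$, and let $B'=U(\fp)B_X$. Then $\pi$ maps the submodule $B'\otimes\C[t^{\pm1}]$ onto $V$. By Step 2, the generalized eigenspaces of $e_0$ on $B'$ are finite dimensional, and the eigenvalues lie in finitely many sets $\gamma+\Z_+$. Let $B'_N$ be the sum of the generalized eigenspaces whose eigenvalue has real part at least $N$. It is a $\fp$-submodule of finite codimension in $B'$.

On $B'_N\otimes\C[t^{\pm1}]$ the operator $\Omega$ is locally finite, with eigenvalues $\gamma^2-\gamma$ where $\operatorname{Re}\gamma\ge N$. For large $N$ these numbers avoid a given eigenvalue of $\Omega$ on $V$. Then the image of this submodule under $\pi$ is proper, hence zero. So $V$ is a quotient of $(B'/B'_N)\otimes\C[t^{\pm1}]$, which has finite dimensional weight spaces.
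\end{proof}

\section{Comparison with the known modules}

We finish by placing the known simple modules with infinite dimensional weight spaces in the two cases of Corollary \ref{simple}.

\begin{example}
Let $W=\C[d_{-1}]\otimes B$ be the $\fW$-module induced from a $\fb$-module $B$ with $d_iB=0$ for $i>r$. The module $\mathcal L(W,\lambda,a,b)=W\otimes\C[t^{\pm1}]$ of \cite{LZ} has $c=0$ and
\begin{equation}\label{LZ}
\begin{aligned}
d_k\bigl(f(d_{-1})\beta\otimes t^p\bigr)={}&\lambda^kf(d_{-1}-k)\Bigl(d_{-1}+\sum_{i=0}^r\frac{k^{i+1}}{(i+1)!}d_i\Bigr)\beta\otimes t^{p+k}\\
&+(a+p+kb-d_{-1})f(d_{-1})\beta\otimes t^{p+k}.
\end{aligned}
\end{equation}
These operators lie in a homomorphic image of $\mathcal D\otimes\mathcal D\otimes U(\mathfrak a_r)$. Here $\mathcal D$ is the algebra of differential operators on $\C[t^{\pm1}]$, and $\mathfrak a_r=\fb/\Span\{d_i\mid i>r\}$. That algebra has finite Gelfand--Kirillov dimension, so the module has a nonzero annihilator in $U$. The simple modules of \cite{CM,LLZ,LZ} with infinite dimensional weight spaces therefore belong to case (b).
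\end{example}

\begin{example}
The simple tensor products of \cite{Zh,CGZ} with $c\neq 0$ belong to case (a). More generally, let $V$ be any simple weight module with $c\neq0$ and an infinite dimensional weight space. Then $U_0$ does not act on that space through an algebra of finite Gelfand--Kirillov dimension, such as the differential operators in finitely many variables. So a construction like (\ref{LZ}) cannot produce such a module, even if the formulas may depend arbitrarily on the weight.
\end{example}

\begin{example}
In (\ref{LZ}) let $B$ be one dimensional, with $d_0$ acting by $b'\ne0$, and let $\lambda$ be a primitive $n$-th root of unity. Then $d_n$ and $d_{-n}$ do not raise the degree of $f$, so $d_{-n}d_n$ is locally finite. For $n\ge2$ and $b\ne1,b'+1$, the module is simple \cite[Sect.4]{LZ}. Hence Theorem \ref{casimir} fails for every $d_{-n}d_n$ with $n\ge2$. The case $n=1$ shows that simplicity cannot be dropped from that theorem.
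\end{example}

These results do not list the simple modules in the two cases of Corollary \ref{simple}. For $c=0$ they also do not list the primitive ideals of $R(0,a)$. For $c\ne0$, Theorem \ref{ideals} completes the classification of simple weight modules up to the annihilators of their weight spaces.

\end{document}
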